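\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{rec}[dfn]{Recollection}
\newtheorem{exm}[dfn]{Example}
\newtheorem{cnv}[dfn]{Convention}
\newtheorem{qst}{Open Question}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\OS}[2]{\underline{#1}_{\,#2}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tor}{Tor}

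\title{Wilson Spaces, Adams Operations, and Thom's Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thom proved that an integral cohomology class on a finite complex comes from cobordism after multiplication by a positive integer. Let $N(k,n)$ be the least integer that works, in complex cobordism, for all classes of degree $k$ on complexes of dimension $n$. For fixed $k$, the classical upper bound grows like $n^{(1/2+o(1))n}$.

We prove that the true growth is exponential for every $k\ge 3$, and we compute its rate. The limit of $\frac{2}{n}\log N(k,n)$ is $1+\frac12+\cdots+\frac1c$ when $k=2c+1$, and is $1+\frac12+\cdots+\frac1c+\frac1{c+2}$ when $k=2c+2$. The same holds for oriented cobordism and connective $K$-theory. The main step uses an unstable Adams operation on a Wilson space to lower the bound on the exponent of each prime from linear in $n$ to $O(\log^2 n)$.
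\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Not every integral cycle is represented by a manifold. Thom \cite{Thom} gave the first examples, and he also proved that a positive multiple of every cycle is so represented. How large this multiple must be has been studied ever since. In cohomological form, the problem is to understand the following numbers.

\begin{dfn}
Let $E$ be one of $\MU$, $\MSO$, or $\ku$, with its usual map to $\rH\Z$. We write $N_E(k,n)$ for the least positive integer $N$ such that $Nx$ lies in the image of
\[E^k(X)\longrightarrow \rH^k(X;\Z)\]
for every CW complex $X$ of dimension at most $n$ and every $x\in \rH^k(X;\Z)$. We abbreviate $N_{\MU}(k,n)$ to $N(k,n)$, and we write $e_p(k,n)$ for the exponent of the prime $p$ in $N(k,n)$.
\end{dfn}

Classes of degree at most $2$ always lift. For $k\ge3$ the numbers $N(k,n)$ are unbounded in $n$, as follows from the computation of the $K$-theory of $\rK(\Z,k)$ by Anderson and Hodgkin \cite{AH}. The standard upper bound goes back to Buchstaber's work on the Atiyah--Hirzebruch spectral sequence \cite{Buch}:
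\begin{equation}\label{eq:stable}
e_p(k,n)\le\Big\lfloor\frac{n-k-1}{2(p-1)}\Big\rfloor .
\end{equation}
It is attained when $k$ is large compared with $n-k$, so no stable argument can improve it. For fixed $k$ it gives $\log N(k,n)\le(\frac12+o(1))\,n\log n$, and we know of no better order of growth in the literature.

Here we determine the asymptotic behavior of $\log N(k,n)$ in every fixed degree.

\begin{cnv}\label{cnv:main}
Throughout, $n>k\ge3$, and
\[c=\Big\lfloor\frac{k-1}{2}\Big\rfloor,\qquad s=\Big\lfloor\frac{n-k-1}{2}\Big\rfloor,\qquad
J_k=\begin{cases}\{1,\dots,c\}&k\text{ odd},\\ \{1,\dots,c\}\cup\{c+2\}&k\text{ even}.\end{cases}\]
We write $\vartheta(x)=\sum_{p\le x}\log p$ for Chebyshev's function.
\end{cnv}

\begin{thm}\label{thm:main}
Fix $k\ge3$, and let $E$ be $\MU$, $\MSO$, or $\ku$. Then
\[\log N_E(k,n)=\sum_{j\in J_k}\vartheta\Big(\frac{n}{2j}\Big)+O(\sqrt n\log n).\]
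In particular,
\[\lim_{n\to\infty}\frac{\log N_E(k,n)}{n}=\gamma_k,\qquad\text{where}\quad\gamma_k=\frac12\sum_{j\in J_k}\frac1j.\]
\end{thm}

\begin{exm}
The first rates are $\gamma_3=\frac12$, $\gamma_4=\frac23$, $\gamma_5=\frac34$, $\gamma_6=\frac78$, and $\gamma_7=\frac{11}{12}$. Since $\Omega^\infty\Sigma^4\ku\simeq\mathrm{BSU}$, the least integer that turns every degree $4$ class on every $n$-dimensional complex into the second Chern class of a special unitary bundle is $e^{(2/3+o(1))n}$.
\end{exm}

\subsection{The contribution of each prime}
Theorem \ref{thm:main} rests on two local results. The first is an exact formula at every prime larger than $\sqrt n$.

\begin{thm}\label{thm:large}
If $p^2>n$, then $e_p(k,n)$ is the number of $j\in J_k$ such that $j(p-1)\le s$. This is also the exponent of $p$ in $N_{\MSO}(k,n)$ and in $N_{\ku}(k,n)$.
\end{thm}

The primes below $\sqrt n$ still contribute about $\frac14 n\log n$ to the logarithm of the classical bound. Our second result shows that their true contribution is negligible.

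\begin{thm}\label{thm:small}
At every prime $p$,
\[e_p(k,n)\le 7+(k+2)(\log_2 n)(\log_p n+2).\]
\end{thm}

\begin{rmk}
We also prove that $N(k,n)$ is divisible by
\[L(c,s)=\lcm\Big\{\,i_1i_2\cdots i_c\ :\ i_j\ge1,\ \textstyle\sum_j(i_j-1)\le s\,\Big\}\]
(Proposition \ref{prop:lcm}). For fixed $p$ and $k$ this gives $e_p(k,n)\ge c\log_pn-O(1)$. Thus Theorem \ref{thm:small} is within a factor $O(\log n)$ of the truth.
\end{rmk}

\begin{rmk}
The proof of Theorem \ref{thm:small} has a precedent in $K$-theory. Atiyah \cite{Atiyah} showed that, on a torsion-free complex, $\psi^p$ multiplies skeletal filtration by $p$ modulo $p$. We use the corresponding unstable operation on $\BP$, which acts by $p^j$ in homotopy degree $2j$. It changes the multiplicity by a bounded power of $p$, while it is highly divisible on the homotopy groups that carry the obstructions. The difficulty is that the Postnikov pieces of $\BP$ have torsion in their homology, so maps between them are not determined by their effect on homotopy. We show that the resulting error is nilpotent of logarithmic order.
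\end{rmk}

\subsection{Cycles of bounded codimension}
In Steenrod's problem one asks to represent a $d$-dimensional homology class of an arbitrary space by a map from a closed oriented manifold. Rozhdestvenskii \cite{Roz} proved that the multiplicity required is divisible by the odd part of $\lfloor(d-1)/2\rfloor!$. Our results show that this factorial growth disappears for cycles of bounded codimension in a manifold.

\begin{cor}\label{cor:manifold}
Let $S(k,n)$ be the least positive integer $S$ with the following property: for every closed oriented smooth $n$-manifold $M$ and every $z\in\rH_{n-k}(M;\Z)$, the class $Sz$ is the image of the fundamental class of a closed oriented smooth manifold. For fixed $k\ge3$,
\[\big(\tfrac12\gamma_k+o(1)\big)n\le\log S(k,n)\le\big(\gamma_k+o(1)\big)n.\]
\end{cor}

\subsection{Further open questions}
We do not determine $e_p(k,n)$ exactly when $p\le\sqrt n$. In odd degrees there is a natural candidate.

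\begin{qst}
Is $N(2c+1,n)$ always equal to $L(c,s)$? By Theorem \ref{thm:large}, the two numbers agree at all primes larger than $\sqrt n$.
\end{qst}

\begin{qst}
Is the upper bound in Corollary \ref{cor:manifold} asymptotically sharp?
\end{qst}

\subsection{Organization}
Section \ref{sec:universal} expresses $N_E(k,n)$ as the order of a single obstruction class. Section \ref{sec:lower} proves the lower bounds, and Section \ref{sec:large} shows that they are sharp at large primes. In Section \ref{sec:Wilson} we recall the unstable Adams operation and study self-maps of Postnikov pieces of $\BP$. These are used in Section \ref{sec:small} to prove Theorem \ref{thm:small}. Section \ref{sec:global} deduces Theorem \ref{thm:main} and Corollary \ref{cor:manifold}.

\subsection{Conventions}
We write $\OS{E}{k}$ for $\Omega^\infty\Sigma^kE$. The symbols $\tau_{\le b}$, $\tau_{<b}$, $\tau_{[a,b]}$, and $\tau_{[a,b)}$ denote Postnikov truncations of pointed spaces or of spectra. Maps of spaces are pointed, and the cohomology of $\rK(\Z,k)$ is reduced. We write $\BP_*=\Z_{(p)}[v_1,v_2,\dots]$, with $|v_i|=2(p^i-1)$ and $v_0=p$. We fix an associative ring structure on $\BP$, for example that of \cite{BM}, in order to speak of $\BP$-modules. Constants in $O$-notation may depend on $k$.

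\section{The universal obstruction}\label{sec:universal}

We will use three consequences of Cartan's computation of the homology of Eilenberg--MacLane spaces.

\begin{rec}[Cartan \cite{Cartan}]\label{rec:Cartan}
Let $p$ be a prime.
\begin{enumerate}
\item For $i>0$, the group of stable operations $[\rH\Z_{(p)},\Sigma^i\rH\Z_{(p)}]$ is killed by $p$.
\item The $p$-primary torsion of $\rH_i(\rK(\Z,k);\Z)$ is killed by $p^{1+\lfloor\log_pi\rfloor}$.
\item For odd $p$, the ring $\rH^*(\rK(\Z,k);\F_p)$ is free graded commutative on certain admissible Steenrod operations applied to the fundamental class $\iota$. The generators of degree less than $k+2p^2-2$ are
\[\iota,\qquad P^j\iota,\qquad\beta P^j\iota\qquad(1\le j\le c).\]
\end{enumerate}
For (2), recall that Cartan computes the $p$-local homology from a tensor product of elementary complexes. The only ones with torsion of order greater than $p$ have the form $\Gamma(x)\otimes\Lambda(y)$ with $dy=px$. Their homology in degree $j|x|$ is $\Z_{(p)}/pj$ for $j>0$. The bound then follows from the K\"unneth theorem.
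\end{rec}

\begin{dfn}
The cofiber sequence
\[\tau_{\le n-k-1}E\longrightarrow\rH\Z\longrightarrow\Sigma\tau_{[1,n-k-1]}E\]
defines a stable operation. Its value on $\iota$ is a class
\[\kappa_E\in(\tau_{[1,n-k-1]}E)^{k+1}(\rK(\Z,k)).\]
We define $\kappa_{\BP}$ in the same way, using $\rH\Z_{(p)}$.
\end{dfn}

\begin{lem}\label{lem:order}
For a positive integer $N$, the following are equivalent:
\begin{enumerate}
\item $Nx$ lifts to $E^k(X)$ whenever $\dim X\le n$ and $x\in\rH^k(X;\Z)$.
\item $N\iota$ lifts to $E$-cohomology on an $n$-skeleton of $\rK(\Z,k)$.
\item There is a map $\rK(\Z,k)\to\tau_{\le n-1}\OS{E}{k}$ of degree $N$ on $\pi_k$.
\item $N\kappa_E=0$.
\end{enumerate}
Hence $N_E(k,n)$ is the order of $\kappa_E$.
\end{lem}

\begin{proof}
Clearly (1) implies (2). A map from the $n$-skeleton to an $(n-1)$-truncated space extends over all higher cells, so (2) implies (3). The map $\OS{E}{k}\to\tau_{\le n-1}\OS{E}{k}$ is $n$-connected, so maps from $n$-dimensional complexes lift along it. Thus (3) implies (1). Conditions (3) and (4) are equivalent by the exact sequence of the cofiber sequence defining $\kappa_E$.
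\end{proof}

\begin{lem}\label{lem:compare}
The following statements hold.
\begin{enumerate}
\item The order of $\kappa_{\BP}$ is $p^{e_p(k,n)}$.
\item $N_{\MSO}(k,n)$ is the odd part of $N(k,n)$, and $N_{\ku}(k,n)$ divides $N(k,n)$.
\item $N_E(k,n)$ divides both $N_E(k,n+1)$ and $N_E(k+1,n+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The spectrum $\BP$ is the bottom summand of $\MU_{(p)}$, and also of $\MSO_{(p)}$ when $p$ is odd \cite{BP}. The spectrum $\MSO_{(2)}$ splits off $\rH\Z_{(2)}$ \cite{Wall}. The Todd orientation $\MU\to\ku$ is a map over $\rH\Z$. These facts give (1) and (2). The first divisibility in (3) is immediate, and the second follows by suspending $X$.
\end{proof}

\begin{lem}\label{lem:stable}
For every $j\ge0$, the class $p^j\kappa_{\BP}$ lies in the image of
\[(\tau_{[2j(p-1)+1,\;n-k-1]}\BP)^{k+1}(\rK(\Z,k)).\]
In particular $e_p(k,n)\le\lfloor s/(p-1)\rfloor$, which is the classical bound \eqref{eq:stable}.
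\end{lem}

\begin{proof}
The spectrum $\tau_{[1,2j(p-1)]}\BP$ has $j$ nonzero homotopy groups, each finitely generated and free over $\Z_{(p)}$. By Recollection \ref{rec:Cartan}(1), the group $[\rH\Z_{(p)},\Sigma\tau_{[1,2j(p-1)]}\BP]$ is killed by $p^j$. This proves the first statement. When $j=\lfloor s/(p-1)\rfloor$, the truncation in that statement is zero.
\end{proof}

\section{Integer-valued polynomials}\label{sec:lower}

Our lower bounds use the familiar pairing between the $K$-theory of a product of projective spaces and integer-valued polynomials (compare \cite{AHS}).

\begin{lem}\label{lem:pairing}
Let $1\le d\le M$, and let $y\colon\rK(\Z,2d)\to\tau_{\le2M}\OS{\ku}{2d}$ have Chern character
\[\ch y=\sum_{1\le r\le M/d}\alpha_r\iota^r,\qquad\alpha_r\in\Q.\]
Let $f\in\Q[a_1,\dots,a_d]$ have degree at most $M$ and take integer values on $\Z^d$. Write $f_r$ for the coefficient of $(a_1\cdots a_d)^r$ in $f$. Then
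\[\sum_{r\ge1}(r!)^d\alpha_rf_r\in\Z.\]
\end{lem}

\begin{proof}
Let $Y$ be the $2M$-skeleton of $(\CP^\infty)^d$, with canonical line bundles $L_i$ and first Chern classes $z_i$. Compose $y$ with the map $Y\to\rK(\Z,2d)$ classifying $z_1\cdots z_d$. The composite lifts to $\ku$ for dimension reasons. We obtain $\xi\in K^0(Y)$ with
\[\ch\xi=\sum_r\alpha_r(z_1\cdots z_d)^r.\]
The class $\xi$ is a finite sum $\sum_{a\in\Z^d}n_aL_1^{a_1}\cdots L_d^{a_d}$ with $n_a\in\Z$. Hence
\[\sum_r\alpha_r(z_1\cdots z_d)^r\equiv\sum_an_ae^{a_1z_1+\cdots+a_dz_d}\]
modulo monomials of degree greater than $M$. Apply $f(\partial/\partial z_1,\dots,\partial/\partial z_d)$ and evaluate at $z=0$. The left side becomes the sum in the statement, and the right side becomes the integer $\sum_an_af(a)$.
\end{proof}

\begin{prop}\label{prop:lcm}
The integer $L(c,s)$ divides $N_{\ku}(k,n)$.
\end{prop}

\begin{proof}
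If $k$ is even, replacing $(k,n)$ by $(k-1,n-1)$ changes neither $c$ nor $s$. By Lemma \ref{lem:compare}(3) we may therefore assume that $k=2c+1$.

Let $N=N_{\ku}(k,n)$, and choose a map $\rK(\Z,k)\to\tau_{\le n-1}\OS{\ku}{k}$ of degree $N$. Its Chern character is $N\iota$, because $\rK(\Z,k)$ is rationally a sphere. Since $2(s+c)\le n-2$, looping and truncating gives
\[y\colon\rK(\Z,2c)\longrightarrow\tau_{\le2(s+c)}\OS{\ku}{2c},\qquad\ch y=N\iota.\]
Given positive integers $i_j$ with $\sum_ji_j\le s+c$, apply Lemma \ref{lem:pairing} to $f=\prod_j\binom{a_j}{i_j}$. Here $f_1=\pm1/(i_1\cdots i_c)$, so $i_1\cdots i_c$ divides $N$.
\end{proof}

\begin{rmk}
The numbers $L(c,s)$ also occur in Farhi's study of the derivatives of integer-valued polynomials \cite{Farhi}.
\end{rmk}

In even degrees there is a further obstruction. It accounts for the element $c+2$ of $J_k$.

\begin{prop}\label{prop:extra}
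Suppose that $k$ is even and $(c+2)(p-1)\le s$. Then $p^{c+1}$ divides $N_{\ku}(k,n)$.
\end{prop}

\begin{proof}
Write $k=2d$, so that $d=c+1\ge2$, and let $N=N_{\ku}(k,n)$. Put $M=s+d$. Then $2M\le n-1$, and the hypothesis says that $M\ge dp+p-1$. Lemma \ref{lem:order} gives a map $y$ as in Lemma \ref{lem:pairing} with $\alpha_1=N$. Consider
\[f=(1+a_1^{p-1})\prod_{j=1}^d\frac{a_j-a_j^p}{p}
=\frac{a_1-a_1^{2p-1}}{p}\prod_{j=2}^d\frac{a_j-a_j^p}{p}.\]
This polynomial is integer-valued and has degree $dp+p-1$. In each of its monomials the exponent of $a_1$ is $1$ or $2p-1$, while the exponent of $a_2$ is $1$ or $p$. Thus $f_r=0$ for $r>1$, and $f_1=p^{-d}$. Lemma \ref{lem:pairing} shows that $N/p^d$ is an integer.
\end{proof}

\section{The large prime case}\label{sec:large}

At large primes, the standard decomposition under the roots of unity in $\Z_p$ leaves very few possible obstructions.

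\begin{prop}\label{prop:eigen}
Suppose that $p$ is odd and $n\le p^2$. If $k$ is even, suppose also that $s<(c+2)(p-1)$. Then $e_p(k,n)\le c$.
\end{prop}

\begin{proof}
The class $\kappa_{\BP}$ lies in a finitely generated $\Z_{(p)}$-module, so its order is unchanged if we $p$-complete $\BP$. We may then replace $\rK(\Z,k)$ by $K=\rK(\Z_p,k)$, which has the same mod $p$ homology.

The group $\mu_{p-1}\subset\Z_p^\times$ acts on $K$. For a $\Z_p[\mu_{p-1}]$-module $A$, let $A^\omega$ be the summand on which each $\zeta\in\mu_{p-1}$ acts as multiplication by $\zeta$. This is an exact functor of $A$. The class $\kappa_{\BP}$ lies in this summand, since it is the value of a stable operation on $\iota$.

By Lemma \ref{lem:stable} and the Atiyah--Hirzebruch spectral sequence, $p^c\kappa_{\BP}$ vanishes provided that $\rH^i(K;\Z_p)^\omega=0$ whenever
\begin{equation}\label{eq:range}
i\equiv k+1\pmod2,\qquad k+1+2c(p-1)<i\le n.
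\end{equation}
The reduction mod $p$ of this finitely generated $\Z_p$-module injects into $\rH^i(K;\F_p)^\omega$. It is therefore enough to show that the latter group vanishes.

In the range \eqref{eq:range}, only the generators listed in Recollection \ref{rec:Cartan}(3) occur. The element $\zeta$ multiplies each of them by $\zeta$. Hence $\rH^i(K;\F_p)^\omega$ is spanned by monomials whose number of factors is congruent to $1$ modulo $p-1$. A single generator has degree at most $k+1+2c(p-1)$, so we need only consider monomials with at least $p$ factors.

If $k$ is odd, then $\iota^2=0$. At least $p-1$ of the factors thus have degree at least $k+2p-2$, and the monomial has degree at least $(p-1)(2p+1)>p^2\ge n$.

If $k$ is even, then $i$ is odd, so one factor has the form $\beta P^j\iota$. The monomial then has degree at least
\[(p-1)k+(k+2p-1)=k+1+2(c+2)(p-1).\]
This exceeds $n$, because $s<(c+2)(p-1)$.
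\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Since $p^2>n\ge4$, the prime $p$ is odd. Put $q=\lfloor s/(p-1)\rfloor$. The claimed exponent is $c+1$ if $k$ is even and $q\ge c+2$, and is $\min(q,c)$ otherwise.

Taking $\min(q,c)$ of the integers $i_j$ equal to $p$, and the rest equal to $1$, shows that $p^{\min(q,c)}$ divides $L(c,s)$. By Propositions \ref{prop:lcm} and \ref{prop:extra}, the claimed exponent is a lower bound for $\ku$.

If $k$ is odd or $q<c+2$, then Lemma \ref{lem:stable} and Proposition \ref{prop:eigen} give $e_p(k,n)\le\min(q,c)$. In the remaining case $k+1=2(c+1)+1$ and $n+1\le p^2$, so Proposition \ref{prop:eigen} gives
\[e_p(k,n)\le e_p(k+1,n+1)\le c+1.\]
Thus the claimed exponent is an upper bound for $\MU$. The theorem follows from Lemma \ref{lem:compare}(2).
\end{proof}

\section{Wilson spaces}\label{sec:Wilson}

In this section and the next, $p$ is an arbitrary prime and $d$ is a positive integer.

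\subsection{The unstable Adams operation}

\begin{thm}[Wilson \cite{Wilson}, Ravenel--Wilson \cite{RW}]\label{thm:RW}
The $\Z_{(p)}$-homology of $\OS{\BP}{2d}$ is free of finite type and concentrated in even degrees. The $\BP_*$-algebra $\BP_*(\OS{\BP}{2d})$ is generated by the images in homology of the maps
\[v\,x_1\cdots x_r\colon(\CP^\infty)^r\longrightarrow\OS{\BP}{2d}.\]
Here $r\ge d$, $v\in\pi_{2(r-d)}\BP$, and $x_i$ is the complex orientation on the $i$th factor.
\end{thm}

The following operation originates with Novikov \cite{Novikov}; see \cite{Sampler} for its treatment by Hopf rings. We recall why it is integral.

\begin{prop}\label{prop:Adams}
There is a map $\Psi\colon\OS{\BP}{2d}\to\OS{\BP}{2d}$ that acts on $\pi_{2j}$ as multiplication by $p^j$ for every $j$.
\end{prop}

\begin{proof}
Let $\phi$ be the ring endomorphism of the rational spectrum $\BP_\Q$ that multiplies $\pi_{2i}$ by $p^i$. It fixes the logarithm of the complex orientation $x$, and so sends $x$ to $[p](x)/p$. Therefore
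\[p^d\phi(v\,x_1\cdots x_r)=v\,[p](x_1)\cdots[p](x_r)\]
for $v\in\pi_{2(r-d)}\BP$, and this class is integral.

The additive operation $p^d\phi$ corresponds to a $\BP_*$-linear map $\BP_*(\OS{\BP}{2d})\to\BP_*\otimes\Q$ that vanishes on $1$ and on decomposables. By Theorem \ref{thm:RW} and the formula above, this map takes values in $\BP_*$. Since $\BP_*(\OS{\BP}{2d})$ is free, it determines a class $\Psi\in\BP^{2d}(\OS{\BP}{2d})$. On the torsion-free group $\pi_{2j}\OS{\BP}{2d}=\pi_{2j-2d}\BP$, this class acts as $p^d\cdot p^{j-d}$.
\end{proof}

\subsection{Self-maps of Postnikov pieces}

\begin{cnv}\label{cnv:T}
Fix an integer $m>d$, and put
\[m'=\lfloor3m/2\rfloor,\qquad T=\tau_{[2m,2m')}\Sigma^{2d}\BP.\]
Thus $T$ is a $\BP$-module with at most $\lfloor m/2\rfloor$ nonzero homotopy groups. These lie in even degrees, and are finitely generated and free over $\Z_{(p)}$.
\end{cnv}

\begin{lem}\label{lem:projector}
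Let $b=\lfloor m/2\rfloor-1$. For each $j$, there is a composite
\[\Pi_j\colon T\longrightarrow\Sigma^{2j}\rH\pi_{2j}T\longrightarrow T\]
that acts on $\pi_{2j}T$ as multiplication by $p^b$.
\end{lem}

\begin{proof}
We may assume that $\pi=\pi_{2j}T$ is nonzero. Let $b_-$ and $b_+$ count the nonzero homotopy groups of $T$ below and above degree $2j$, so that $b_-+b_+\le b$. By Recollection \ref{rec:Cartan}(1), the $k$-invariants
\[\tau_{<2j}T\to\Sigma^{2j+1}\rH\pi\qquad\text{and}\qquad\Sigma^{2j}\rH\pi\to\Sigma\tau_{>2j}T\]
are killed by $p^{b_-}$ and $p^{b_+}$, respectively. So there are maps $T\to\Sigma^{2j}\rH\pi$ and $\Sigma^{2j}\rH\pi\to T$ that induce multiplication by $p^{b_-}$ and $p^{b_+}$ on $\pi$. Multiply their composite by $p^{b-b_--b_+}$.
\end{proof}

The next lemma is a variant of the ghost lemma (see \cite{Christensen}). The map $g$ is not assumed to be $\BP$-linear. In place of linearity we use that $\BP$ has even cells and that $T$ has even, torsion-free homotopy.

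\begin{lem}\label{lem:ghost}
Let $g\colon T\to T$ be a map of spectra that is zero on homotopy groups. Then $g^a$ is null for $a=\lceil\log_pm\rceil+1$.
\end{lem}

\begin{proof}
We first claim that a map of spectra from a free $\BP$-module to $T$ is null if it is zero on homotopy groups. It suffices to treat $\Sigma^i\BP$. The Atiyah--Hirzebruch spectral sequence for $T^*(\BP)$ is torsion-free and concentrated in even degrees, and it has finitely many nonzero rows. Hence $[\Sigma^i\BP,T]$ injects into its rationalization, and rational maps are detected on homotopy groups. This proves the claim.

Choose a minimal free resolution $\cdots\to P_1\to P_0\to\pi_*T$ over $\BP_*$. The generators of $P_t$ form a basis of $\Tor_t^{\BP_*}(\pi_*T,\F_p)$. This group is computed by the Koszul complex on $v_0,v_1,\dots$. Every set of $t\ge1$ distinct $v_i$ contains one of degree at least $|v_{t-1}|$. Therefore $P_t$ is concentrated in degrees at least $2m+2(p^{t-1}-1)$.

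Realize the resolution by cofiber sequences of $\BP$-modules
\[F_t\longrightarrow T_t\longrightarrow T_{t+1},\qquad T_0=T,\]
where $F_t$ is free with $\pi_*F_t=\Sigma^tP_t$, and $F_t\to T_t$ is surjective on homotopy groups.

We show by induction that $g^t$ factors, as a map of spectra, through $T\to T_t$. Suppose that $h\colon T_t\to T$ is such a factorization. The composite
\[F_t\longrightarrow T_t\xrightarrow{\ h\ }T\xrightarrow{\ g\ }T\]
is zero on homotopy groups, so it is null by the claim. Hence $gh$ extends over $T_{t+1}$, which completes the induction.

Finally, $p^{a-1}\ge m$, so the homotopy of $T_a$ lies in degrees at least $4m-2+a$. The homotopy of $T$ lies in degrees at most $3m-2$. Every map $T_a\to T$ is therefore null.
\end{proof}

\section{The upper bound at small primes}\label{sec:small}

In this section $d\ge2$, and we write $K=\rK(\Z,2d-1)$ and $W=\OS{\BP}{2d}$. We keep Convention \ref{cnv:T}, so that $\tau_{[2m,2m')}W=\Omega^\infty T$. The map $\Psi$ induces a self-map of every Postnikov truncation of $W$, which we again call $\Psi$.

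\begin{prop}\label{prop:kill}
Suppose that $m\ge10$, and let $a=\lceil\log_pm\rceil+1$. For every map $u\colon K\to\tau_{[2m,2m')}W$, the composite $\Psi^a\circ u$ is null.
\end{prop}

\begin{proof}
The counit $\Sigma^\infty\Omega^\infty T\to T$ is $4m$-connected by the Freudenthal suspension theorem, while $T$ has no homotopy above degree $3m-2$. Hence the self-map $\Psi$ of $\Omega^\infty T$ is homotopic to $\Omega^\infty\psi$ for a map of spectra $\psi\colon T\to T$. With $b$ and $\Pi_j$ as in Lemma \ref{lem:projector}, set
\[\sigma=\sum_{m\le j<m'}p^{j-b}\,\Pi_j.\]
Both $\psi$ and $\sigma$ act on $\pi_{2j}T$ as $p^j$. By Lemma \ref{lem:ghost}, the map $(\psi-\sigma)^a$ is null. It remains to show that $\sigma$ acts as zero on $T^0(K)$, since then $\psi^a$ and $(\psi-\sigma)^a$ act on this group in the same way.

The action of $\Pi_j$ factors through $\rH^{2j}(K;\pi_{2j}T)$. This group is torsion, because $K$ is rationally an odd sphere. Since $2j<3m$, Recollection \ref{rec:Cartan}(2) and the universal coefficient theorem show that it is killed by $p^{1+\lfloor\log_p(3m)\rfloor}$. For $m\ge10$ we have
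\[j-b\ge\frac m2+1\ge\log_2(3m)+1.\]
So every term of $\sigma$ acts as zero.
\end{proof}

\begin{cor}\label{cor:step}
Write $r(m)=e_p(2d-1,2m-1)$. If $m>d$ and $m\ge10$, then
\[r(\lfloor3m/2\rfloor)\le r(m)+d\,(\lceil\log_pm\rceil+1).\]
\end{cor}

\begin{proof}
We have $\Omega\tau_{<2m}W=\tau_{\le2m-2}\OS{\BP}{2d-1}$. By Lemma \ref{lem:compare}(1) and the exact sequence defining $\kappa_{\BP}$, the number $r(m)$ is the least $r$ for which there is a map
\[y\colon K\longrightarrow\Omega\tau_{<2m}W\]
of degree $p^r$ on $\pi_{2d-1}$. Choose such a $y$ with $r=r(m)$. The fiber sequence
\[\Omega\tau_{<2m'}W\longrightarrow\Omega\tau_{<2m}W\xrightarrow{\ \partial\ }\tau_{[2m,2m')}W\]
is natural for self-maps of the space $W$. With $a=\lceil\log_pm\rceil+1$, we therefore have
\[\partial\circ(\Omega\Psi)^a\circ y\simeq\Psi^a\circ\partial\circ y,\]
which is null by Proposition \ref{prop:kill}. So $(\Omega\Psi)^a\circ y$ lifts to $\Omega\tau_{<2m'}W$. Its degree is $p^{r(m)+da}$, because $\Psi$ acts on $\pi_{2d}W$ as $p^d$.
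\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $d=\lfloor k/2\rfloor+1$, so that $2d-1$ is $k$ or $k+1$. By Lemma \ref{lem:compare}(3), we have $e_p(k,n)\le r(m)$ whenever $m>d$ and $2m-1\ge n+1$.

Put $m_0=\max(d+1,10)$ and $m_{i+1}=\lfloor3m_i/2\rfloor$. Lemma \ref{lem:stable} gives $r(m_0)\le m_0-d-1\le7$. Let $t$ be the least index with $2m_t-1\ge n+1$. For $i<t$ we have
\[10\cdot2^{i/2}\le m_i\le n,\]
so $t\le2\log_2n$. Applying Corollary \ref{cor:step} $t$ times gives
\[e_p(k,n)\le r(m_t)\le7+2d\,(\log_2n)(\log_pn+2).\]
Since $2d\le k+2$, this is the required bound.
\end{proof}

\section{The rate of growth}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each of the three choices of $E$, the number $N_E(k,n)$ divides $N(k,n)$. By Theorem \ref{thm:small}, a prime $p\le\sqrt n$ contributes $O(\log^2n)$ to $\log N_E(k,n)$, uniformly in $p$. There are $O(\sqrt n/\log n)$ such primes, so together they contribute $O(\sqrt n\log n)$.

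By Theorem \ref{thm:large}, the remaining primes contribute exactly
\[\sum_{j\in J_k}\ \sum_{\sqrt n<p\le s/j+1}\log p.\]
Now $\vartheta(\sqrt n)=O(\sqrt n)$, and $s/j+1$ differs from $n/2j$ by a bounded amount. The double sum is therefore $\sum_{j\in J_k}\vartheta(n/2j)+O(\sqrt n)$. This proves the first assertion. The second follows from the prime number theorem $\vartheta(x)\sim x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manifold}]
Let $M$ be a closed oriented $n$-manifold. By Poincar\'e duality in oriented bordism, a class in $\rH_{n-k}(M;\Z)$ is represented by a map from a closed oriented manifold if and only if its dual lifts to $\MSO^k(M)$. Hence $S(k,n)$ divides $N_{\MSO}(k,n)$.

For the lower bound, let $n'=\lfloor(n-1)/2\rfloor$, with $n$ large. Since $\rK(\Z,k)$ has finite type, it has an $n'$-skeleton that is homotopy equivalent to a finite simplicial complex $X$ of dimension at most $n'$. Embed $X$ in $\mathbb R^n$, and let $M$ be the double of a smooth regular neighborhood. Then $M$ is a closed oriented $n$-manifold that retracts onto $X$. It follows that $S(k,n)\iota$ lifts to $\MSO^k(X)$. By Lemma \ref{lem:order}, the number $N_{\MSO}(k,n')$ divides $S(k,n)$. Both estimates now follow from Theorem \ref{thm:main}.
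\end{proof}

\end{document}
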